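\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ladders and wide squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35, Secondary 03E05, 03E55, 06A07}
\keywords{ladder, breadth, semilattice, square principle, threading, Mahlo cardinal, random reals}

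\begin{abstract}
Ditor asked whether, for every $n$ and every infinite $\kappa$, there is a join-semilattice of breadth $n+1$ and cardinality $\kappa^{+n}$ with principal ideals of size $<\kappa$, and whether for $\kappa=\aleph_0$ it can be taken to be a ladder. Wehrung gave a positive answer for regular uncountable $\kappa$. Notaro gave one for all $\kappa$, assuming $\square_\mu$ for $\kappa\le\mu<\kappa^{+n}$. We prove that, when $\kappa$ is $\aleph_0$ or singular, none of the hypotheses $\square_\mu$ with $\mu>\kappa$ can be dropped, or even weakened to $\square_{\mu,2}$. Hence, relative to a Mahlo cardinal, the answer can first become negative at any prescribed $n\ge2$, either under $\mathsf{GCH}$ or with an arbitrarily large continuum. We also show that a $(2,\aleph_1)$-ladder of size $\aleph_2$ does not yield a $3$-ladder of size $\aleph_2$, and that Martin's Maximum does not yield a $4$-ladder of size $\aleph_3$.
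\end{abstract}
\maketitle

\section{Introduction}

An \emph{$n$-ladder} is a lattice with finite principal ideals in which no element has more than $n$ lower covers. Such a lattice has breadth at most $n$. Ditor \cite{Dit84} bounded by $\kappa^{+n}$ the size of any join-semilattice that has breadth at most $n+1$ and principal ideals of size $<\kappa$. His two questions on the sharpness of this bound ask whether the following statements always hold.
\begin{itemize}[leftmargin=5em]
\item[$\mathsf A(\kappa,n)$:] \emph{Some join-semilattice of breadth $n+1$ and cardinality $\kappa^{+n}$ has all its principal ideals of size $<\kappa$.}
\item[$\mathsf B(n)$:] \emph{There is an $(n+1)$-ladder of cardinality $\aleph_n$.}
\end{itemize}
Note that $\mathsf B(n)$ implies $\mathsf A(\aleph_0,n)$.

Ditor proved $\mathsf B(1)$. Wehrung \cite{Weh10} proved $\mathsf A(\kappa,n)$ for all regular uncountable $\kappa$, and derived $\mathsf B(2)$ both from $\mathsf{MA}(\aleph_1)$ and from a morass. In \cite{Not25}, Notaro introduced \emph{$(n,\kappa)$-ladders}. These are lattices of breadth at most $n$, with principal ideals of size $<\kappa$, that coincide with the $n$-ladders when $\kappa=\aleph_0$. His Theorem~3 reads:
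\begin{equation}\label{eq:notaro}
\parbox{0.85\textwidth}{\emph{if $\square_{\kappa^{+m}}$ holds for all $m<n$, then there is an $(n+1,\kappa)$-ladder of cardinality $\kappa^{+n}$.}}
\end{equation}
He then showed that adding $\aleph_\omega$ Cohen reals forces every $\mathsf B(n)$ \cite{Not26a}. Finally, he showed that $\mathsf A(\aleph_0,2)$ fails after a Mahlo cardinal is L\'evy collapsed to $\omega_2$ \cite{Not26b}.

In that last model $\mathsf{CH}$ holds, and $\mathsf A(\aleph_0,n)$ fails for all $n\ge2$ at once. So it does not tell us whether these instances differ from one another, whether \eqref{eq:notaro} needs a new square at each step, whether weaker squares would do, or whether a large continuum suffices. Our main result settles these points. It covers singular cardinals as well as $\aleph_0$, that is, every $\kappa$ to which Wehrung's theorem does not apply. Recall that $\square_{\mu,2}$, which allows two clubs at each level, is the first proper weakening of $\square_\mu$ in Schimmerling's hierarchy \cite{Sch95}.

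\begin{theorem}\label{thm:main}
Assume $\mathbf{V=L}$. Let $\kappa$ be $\aleph_0$ or a singular cardinal, let $n\ge1$, and suppose that there is a Mahlo cardinal above $\kappa$. Then there is a forcing extension that preserves cofinalities $\le\kappa^{+n}$, satisfies $\mathsf{GCH}$, and in which:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\square_{\kappa^{+n},2}$ holds, and $\square_\nu$ holds for every infinite cardinal $\nu\ne\kappa^{+n}$;
\item for every $m\le n$ there is an $(m+1,\kappa)$-ladder of cardinality $\kappa^{+m}$;
\item $\mathsf A(\kappa,m)$ fails for every $m>n$.
\end{enumerate}
Moreover, {\upshape(a)--(c)} remain true after adding any number of random reals.
\end{theorem}

For ladders, this shows that Ditor's second question is a strictly increasing sequence of questions.

\begin{corollary}\label{cor:ladders}
For each $n\ge1$, the theory $\mathsf{ZFC}+\mathsf B(n)+\neg\mathsf B(n+1)$ is equiconsistent with the existence of a Mahlo cardinal. Relative to a Mahlo cardinal, it is consistent both with $\mathsf{GCH}$ and with arbitrarily large values of the continuum.
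\end{corollary}

In particular, Cohen reals cannot be replaced by random reals in \cite{Not26a}. For singular cardinals, a failure of $\mathsf A(\aleph_\omega,1)$ is known to give an inner model with a Woodin cardinal (see \cite[\S1]{Not25}). The next instance turns out to be much cheaper to refute.

\begin{corollary}\label{cor:singular}
Relative to a Mahlo cardinal, it is consistent with $\mathsf{GCH}$ that $\mathsf A(\aleph_\omega,1)$ holds and $\mathsf A(\aleph_\omega,2)$ fails.
\end{corollary}

Question~3 of \cite{Not25} asks whether a $(2,\aleph_1)$-ladder of size $\aleph_2$ yields a $3$-ladder of size $\aleph_2$, and conversely. We refute the first implication, even for the \emph{special} ladders of \cite[\S5]{Not25}.

\begin{theorem}\label{thm:special}
Relative to a Mahlo cardinal, it is consistent with $\mathsf{GCH}$ that there is a special $(2,\aleph_1)$-ladder of cardinality $\aleph_2$ while $\mathsf A(\aleph_0,2)$, and hence $\mathsf B(2)$, fails.
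\end{theorem}

Lastly, Wehrung's theorem on $\mathsf{MA}(\aleph_1)$ does not extend to the next cardinal, even under Martin's Maximum.

\begin{theorem}\label{thm:MM}
If $\mathsf{MM}$ holds and there is a Mahlo cardinal, then in some forcing extension $\mathsf{MM}$ holds and $\mathsf B(n)$ is true exactly when $n\le2$.
\end{theorem}

These are independence results. We do not obtain a combinatorial equivalent of $\mathsf B(n)$, and we treat neither $\mathsf A(\kappa,1)$ for singular $\kappa$ nor the converse half of Question~3.

The closest earlier work is \cite{Not26b}. From it we take the plan of reflecting a lattice to an inaccessible $\delta$ and studying the cone of $\delta$, and also the fact that small sets become chains above a suitable element. The argument there is a game about meager filters, played inside the L\'evy collapse. Our lattice is added together with a square sequence, so the chains needed for such a game are not known while we build a descending sequence of conditions. We instead build two generic cones side by side, one for each club of a $\square_{\mu,2}$-sequence, and make each enlarge the closure of a fixed finite set in response to the other. The forcing for $\square_{\mu,2}$ and its threading go back to Jensen (see \cite{CFM01}). Claim~\ref{claim:tree} uses the tree partition argument of Rubin and Shelah \cite{RS87}.

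Section~\ref{sec:prel} collects facts on closure operators. Section~\ref{sec:schemes} isolates the forcing notions we use, and Section~\ref{sec:pres} proves a preservation theorem for them. Theorems~\ref{thm:main} and~\ref{thm:MM} are derived in Section~\ref{sec:main}, and Theorem~\ref{thm:special} in Section~\ref{sec:special}. We end with some questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and basic concepts}
We follow \cite{Jec03} for set theory. A poset is \emph{$\mu$-closed} if its decreasing sequences of length $<\mu$ have lower bounds. An order-preserving map $\pi:\bD\to\bS$ with dense range is a \emph{projection} if, whenever $s\le\pi(d)$, there is $d'\le d$ with $\pi(d')\le s$. In that case $\pi$ sends sets dense below $d$ to sets dense below $\pi(d)$. Moreover, every $\bS$-generic filter containing $\pi(d)$ is induced by some $\bD$-generic filter containing $d$, found in a further extension.

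We use the following absorption property of the L\'evy collapse \cite[\S14]{Cum10}.

\begin{lemma}\label{lem:absorb}
Let $\mu\le\delta<\lambda$, with $\mu$ regular and $\lambda$ inaccessible. If $\bD$ is $\mu$-closed and $|\bD|<\lambda$, then $\bD\times\Coll(\mu,[\delta,\lambda))$ is forcing equivalent to $\Coll(\mu,[\delta,\lambda))$.
\end{lemma}

A \emph{$\square_{\mu,2}$-sequence} assigns to each limit $\beta<\mu^+$ a set $\mathcal C_\beta$ of one or two clubs in $\beta$, of order type $\le\mu$, so that $C\cap\alpha\in\mathcal C_\alpha$ whenever $\alpha<\beta$ is a limit point of some $C\in\mathcal C_\beta$.

\subsection{Closure operators}
All closure operators are finitary. Let $c$ be one, on a set $X$. A set $u$ is \emph{independent} if $x\notin c(u\setminus\{x\})$ for all $x\in u$. The operator $c$ has \emph{breadth at most $m$} if it has no independent set of size $m+1$. It is \emph{$\kappa$-small} if $|c(u)|<\kappa$ for every finite $u$. It is \emph{$(m,\kappa)$-extremal} if it is $\kappa$-small, has breadth at most $m+1$, and $|X|=\kappa^{+m}$.

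If a join-semilattice witnesses $\mathsf A(\kappa,m)$, then ideal generation in it is an $(m,\kappa)$-extremal closure operator.

For $x\in X$ and $I\subseteq X$, the \emph{cone} $c_x\res I$ is the closure operator $u\mapsto c(u\cup\{x\})\cap I$ on $I$. Directly from the definitions:
\begin{equation}\label{eq:cone}
\parbox{0.85\textwidth}{\emph{if $x\notin c(I)$ and $u$ is independent for $c_x\res I$, then $u\cup\{x\}$ is independent for $c$.}}
\end{equation}
A finite set $y$ \emph{linearizes} $N\subseteq X$ if for all $\alpha,\beta\in N$ either $\alpha\in c(y\cup\{\beta\})$ or $\beta\in c(y\cup\{\alpha\})$. Then so does every finite $y'$ with $y\subseteq c(y')$.

Parts (a)--(c) of the next lemma are essentially in \cite{Dit84} and \cite[\S2]{Not26b}.

\begin{lemma}\label{lem:ext}
Let $c$ be an $(m,\kappa)$-extremal closure operator on $X$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $m>0$ and $I\subseteq X$ has size $\kappa^{+(m-1)}$, then $c(I)\ne X$, and $c_x\res I$ is $(m-1,\kappa)$-extremal for every $x\notin c(I)$.
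\item If $I\subseteq X$ has size $\kappa^{+m}$, then $c(I)=X$.
\item Every $N\in[X]^{\le\kappa}$ is linearized by some finite set.
\item There is $A\subseteq X$ with $|A|\le\cf(\kappa)$ and $|c(A)|\ge\kappa$.
\item If $|c(A)|\ge\kappa$ and $N\in[X]^{\le\kappa}$, then $N\subseteq c(y\cup A)$ for some finite $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For infinite $I$ with $|I|\ge\kappa$, smallness gives $|c(I)|=|I|$. Together with \eqref{eq:cone}, this proves (a).

The same two facts show, by induction on $j$, that every $\kappa$-small operator on a set of size $\kappa^{+j}$ has an independent set of size $j+1$. This is Kuratowski's theorem \cite{Kur51}. If (b) failed, we could apply it to a cone on $I$ and obtain from \eqref{eq:cone} an independent set of size $m+2$.

For (c), use induction on $m$. If $m=0$, the empty set linearizes $X$. If $m>0$, apply (a) to some $I\supseteq N$, and add $x$ to a set that linearizes $N$ for $c_x\res I$.

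For (d) we may assume that $\kappa$ is singular. Let $y$ linearize a set $N$ of size $\kappa$. The relation $\alpha\in c(y\cup\{\beta\})$ is a linear preorder on $N$. For each infinite $\nu<\kappa$, some element has at least $\nu$ predecessors, since otherwise $|N|\le\nu$. Let $A$ consist of $y$ and one such element for each $\nu$ in a cofinal set of $\cf(\kappa)$ cardinals.

For (e), take $J\subseteq c(A)$ of size $\kappa$, and let $y$ linearize $N\cup J$. Given $\beta\in N$, pick $\alpha\in J\setminus c(y\cup\{\beta\})$. Then $\beta\in c(y\cup\{\alpha\})\subseteq c(y\cup A)$.
\end{proof}

\subsection{Random closure operators}\label{sec:random}
Let $\bB$ be a probability algebra. We write $\|\varphi\|$ for the Boolean value of $\varphi$, and $\PP(\varphi)$ for its measure. Two standard consequences of the ccc and of countable additivity will be used often.
\begin{enumerate}[label=(R\arabic*)]
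\item\label{R1} Suppose that $\bB$ forces some finite subset of a ground model set to have a property that passes to finite supersets. Then for each $\eps>0$, some finite subset in the ground model has that property with probability $>1-\eps$.
\item\label{R2} Suppose that $\bB$ forces a set of ordinals $\dot Z$ to have size $<\kappa$. Then for each $\eps>0$ there is $Z$ with $|Z|<\kappa$ and $\PP(\dot Z\subseteq Z)>1-\eps$. If $\bB$ forces $|\dot Z|\le\theta$, with $\theta$ infinite, then it forces $\dot Z\subseteq Z$ for some $Z$ of size $\le\theta$.
\end{enumerate}

A \emph{random closure operator} on an ordinal $\gamma$ is a $\bB$-name $c$ for a closure operator on $\gamma$. We identify it with the function $(\alpha,u)\mapsto\|\alpha\in c(u)\|$ on $\gamma\times[\gamma]^{<\omega}$. We call it $\kappa$-small, extremal, and so on, if this is forced. By \ref{R2}, being a $\kappa$-small random closure operator of a given breadth is absolute between models with the same $\kappa$-sequences of ordinals.

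By Maharam's theorem, a probability algebra generated by at most $\lambda$ elements embeds, preserving measure, into the measure algebra of $2^\lambda$. So if some condition in some probability algebra (possibly the trivial one) forces that there is an extremal operator on $\lambda$, then there is an extremal random operator on $\lambda$ for the measure algebra of $2^\lambda$. We identify the elements of that algebra with Baire codes, which are countable objects.

\section{Threading schemes}\label{sec:schemes}

Fix an uncountable regular cardinal $\mu$. Two decreasing sequences in a poset are \emph{interleaved} if each term of either one has an extension in the other.

\begin{definition}\label{def:scheme}
A \emph{threading scheme at $\mu$} consists of posets $\bS,\bD$ and a map $\pi:\bD\to\bS$, defined over $H_{\mu^+}$ from the parameter $\mu$, such that the following hold in every $\mu$-closed forcing extension $U$ of $\mathbf V$.
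\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\bS$ is a set of sequences of length $<\mu^+$, ordered by end-extension. Each has extensions of arbitrarily large length $<\mu^+$. Forcing with $\bS$ adds no $\mu$-sequences of ordinals.
\item\label{T2} $\bD$ is $\mu$-closed and $\pi$ is a projection.
\item\label{T3} Let $h$ be $\bD$-generic over $U$, and let $W\ni h$ be a $\mu$-closed extension of $U$ in which $(\mu^+)^U$ has size $\mu$. Then the members of $\pi[h]$ have a common extension in $\bS^W$.
\item\label{T4} Let $M\prec H_\chi$ be countable and contain the scheme, with $\chi$ large. Let $\langle d^0_k\mid k<\omega\rangle$ and $\langle d^1_k\mid k<\omega\rangle$ be decreasing sequences in $\bD\cap M$ with interleaved projections, and suppose that the second meets every dense open subset of $\bD$ in $M$. Then the two sequences have lower bounds $d^0,d^1$ with $\pi(d^0)=\pi(d^1)$.
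\end{enumerate}
The scheme is \emph{strong} if the conclusion of \ref{T4} holds for any two decreasing sequences in $\bD$ that have the same limit length $<\mu$ and interleaved projections.
\end{definition}

For example, let $\bS=\bD$ be the set of binary sequences of length $<\mu^+$, and let $\pi$ be the identity. This is a strong threading scheme, which we call \emph{trivial}.

\begin{lemma}\label{lem:square}
There is a strong threading scheme at $\mu$ such that $\bS$ forces $\square_{\mu,2}$.
\end{lemma}
\begin{proof}
Let $\bS$ consist of the sequences $s=\langle\mathcal C_\beta\mid\beta\le\gamma\rangle$, with $\gamma<\mu^+$ a limit, that satisfy the definition of a $\square_{\mu,2}$-sequence at all limits $\beta\le\gamma$ and have $\mathcal C_\beta=\emptyset$ elsewhere. Call $\gamma$ the \emph{top} of $s$. Let $\bD$ consist of the pairs $(s,C)$ with $C\in\mathcal C_\gamma$ and $\otp(C)<\mu$. Put $(s',C')\le(s,C)$ if $s'\le s$ and $C'\cap\gamma=C$. Let $\pi(s,C)=s$.

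Any $s'\in\bS$ with top $\gamma'$ can be extended to $\gamma'+\omega$ by the single club $[\gamma',\gamma'+\omega)$. If $s'\le s$ and $(s,C)\in\bD$, with $s$ of top $\gamma$, we may use $C\cup\{\gamma\}\cup[\gamma',\gamma'+\omega)$ instead. So $\pi$ is a projection.

Consider two decreasing sequences in $\bD$ of limit length $<\mu$, with interleaved projections. If the tops stabilize, both sequences are eventually constant. Otherwise the tops have a common supremum $\alpha$, and the unions $C^0,C^1$ of the second coordinates are clubs in $\alpha$ of order type $<\mu$. Extend the union of the first coordinates to a condition $s$ by setting $\mathcal C_\alpha=\{C^0,C^1\}$. Then $(s,C^0)$ and $(s,C^1)$ are the required lower bounds. This proves the strong form of \ref{T4}. Taking the two sequences equal gives \ref{T2}.

For a strictly decreasing $\mu$-sequence in $\bD$, or for a generic filter, the union of the second coordinates is a club of order type $\le\mu$. Placing it on top gives a common extension of the first coordinates. This proves \ref{T3}. It also shows that any $\mu$ dense open subsets of $\bS$ have dense intersection. By induction on $\beta<\mu^+$, the conditions of length $>\beta$ are therefore dense. So \ref{T1} holds, and the union of a generic filter is a $\square_{\mu,2}$-sequence.
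\end{proof}

\section{The preservation theorem}\label{sec:pres}

\begin{theorem}\label{thm:pres}
Let $\kappa$ be $\aleph_0$ or a singular strong limit cardinal. Let $n\ge1$ and $\mu=\kappa^{+n}$, and let $\lambda>\mu$ be Mahlo. Let $(\bS,\bD,\pi)$ be a threading scheme at $\mu$, which is strong if $\kappa$ is singular. Then there is no $(n+1,\kappa)$-extremal closure operator in any extension by $\Coll(\mu,{<}\lambda)*\dot\bS$, nor in any further extension by a probability algebra.
\end{theorem}

\begin{proof}
Put $\bC=\Coll(\mu,{<}\lambda)$, and let $\bB$ be the measure algebra of $2^\lambda$. The poset $\bC*\dot\bS$ forces $\lambda=\kappa^{+(n+1)}$ and does not change $\bB$. Suppose that the theorem fails. By Section~\ref{sec:random}, some condition $(p_0,\dot s_0)$ forces that $\dot c$ is an $(n+1,\kappa)$-extremal random closure operator on $\lambda$.

The \emph{support} of a finite $u\subseteq\lambda$ is the set of $\alpha$ with $\|\alpha\in\dot c(u)\|\ne0$. By \ref{R2} it has size $\le\kappa$. Hence some $x_0<\lambda$ lies outside the supports of all finite subsets of $\mu$. By \ref{T1}, we may assume that $\dot s_0$ is forced to decide such an $x_0$, together with the random operator
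\[
c^0=\dot c_{x_0}\res\mu .
\]
By Lemma~\ref{lem:ext}(a), $c^0$ is $(n,\kappa)$-extremal.

\medskip\noindent\textbf{Reflection.}
For a $\bC$-generic $G\ni p_0$, let $\Gamma\subseteq H_\lambda^{\mathbf V[G]}$ be the set of all $(s,\alpha,u,b)$ such that $s\le s_0$ and $s$ forces $\|\alpha\in\dot c(u)\|=b$. The forcing relation for membership in $\Gamma$ is coded by a subset of $V_\lambda$, and $\bC$ has the $\lambda$-cc. As $\lambda$ is Mahlo, we may reflect this subset to an inaccessible $\delta\in(\mu,\lambda)$ with $p_0,\dot s_0\in V_\delta$. Write $G_\delta=G\cap\Coll(\mu,{<}\delta)$. Then, for every such $G$, the set $\Gamma_\delta=\Gamma\cap H_\delta^{\mathbf V[G_\delta]}$ belongs to $\mathbf V[G_\delta]$, depends only on $G_\delta$, and satisfies
\begin{equation}\label{eq:elem}
\big(H_\delta^{\mathbf V[G_\delta]},\in,\Gamma_\delta\big)\prec\big(H_\lambda^{\mathbf V[G]},\in,\Gamma\big).
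\end{equation}

Fix $G_\delta\ni p_0$ and work in $U=\mathbf V[G_\delta]$. There $\delta=\mu^+$ and $\mu^\omega=\mu$. By \eqref{eq:elem}, $x_0<\delta$ and $c^0\in U$. Let $\bS_\delta$ and $\bD_\delta$ be the posets of the scheme as computed in $U$. We restrict $\bD_\delta$ to the extensions of a fixed condition whose projection extends $s_0$, and we restrict $\bS_\delta$ to the extensions of that projection. Put
\[
\bE=\bD_\delta\times\Coll(\mu,[\delta,\lambda)),
\]
and let $\pi$ also denote the induced projection $\bE\to\bS_\delta$. If $g$ is $\bS_\delta$-generic over $U$, then by \eqref{eq:elem} the conditions in $g$ decide, through $\Gamma_\delta$, all the values $\|\alpha\in\dot c(u)\|$ with $\alpha<\delta$ and $u\subseteq\delta$. Let $c^g\in U[g]$ be the resulting function.

A \emph{list} is a set $\ell\in U$ of fewer than $\mu$ triples $(w,u,r)$, where $w,u\in[\delta]^{<\omega}$ and $r$ is rational. A random closure operator $C$ \emph{satisfies} $\ell$ if $\PP(w\subseteq C(u))>r$ for all $(w,u,r)\in\ell$.

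\begin{claim}\label{claim:reflect}
There is an $\bE$-name $K$ such that $\bE$ forces the following, where $g$ is the induced $\bS_\delta$-generic filter.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $c^g$ is a $\kappa$-small random closure operator on $\delta$, and $c^g_{x_0}\res\mu=c^0$.
\item $K$ is an $(n,\kappa)$-extremal random closure operator on $\delta$.
\item If $K$ satisfies a list $\ell$, then $c^g_x$ satisfies $\ell$ for some $x<\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
By Lemma~\ref{lem:absorb}, an $\bE$-generic extension of $U$ has the form $\mathbf V[G]$ for a $\bC$-generic $G\supseteq G_\delta$. There, by \ref{T3}, some $s^*\in\bS$ extends all members of $g$. It forces that $\dot c$ agrees with $c^g$ on $\delta$. By \eqref{eq:elem}, the support of each finite subset of $\delta$ is decided by a member of $g$ to be a subset of $\delta$. So $s^*$ forces that $\delta$ is a closed set for $\dot c$, and (a) follows.

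Since $|\delta|=\mu$ in $\mathbf V[G]$, we may extend $s^*$ so that it decides the cone $\dot c_\delta\res\delta$. Let $K$ be the decided value. Lemma~\ref{lem:ext}(a) gives (b).

For (c), consider the conditions in $\bS$ that either force $\dot c_x$ to satisfy $\ell$ for some specific $x<\lambda$, or force that there is no such $x$. They form a dense set below $s_0$, definable from $\ell$ and $s_0$ in the right-hand structure of \eqref{eq:elem}. So some $s\in g$ belongs to this set. As $s^*\le s$ forces that $\dot c_\delta$ satisfies $\ell$, the first alternative holds for $s$. By \eqref{eq:elem} it holds with some $x<\delta$, and then $c^g_x$ satisfies $\ell$.
\end{proof}

From now on, $\Vdash$ refers to forcing with $\bE$ over $U$. The next claim gives the two ways in which we can control $K$.

\begin{claim}\label{claim:moves}
Let $e\in\bE$ and $\eps>0$.
\begin{enumerate}[label={\upshape(\alph*)}]
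\item For every $\alpha<\delta$ there are $e'\le e$ and $v\in[\mu]^{<\omega}$ such that
\[
e'\Vdash\PP(\alpha\in K(v))>1-\eps .
\]
\item For every $N\in[\delta]^{\le\kappa}$ there are $e'\le e$ and $v\in[\mu]^{<\omega}$ with the following property. For each finite $b\subseteq N$, all but fewer than $\kappa$ many $\alpha\in N$ satisfy
\[
e'\Vdash\PP\big(b\subseteq K(v\cup\{\alpha\})\big)>1-\eps .
\]
\end{enumerate}
\end{claim}
\begin{proof}
Argue in an $\bE$-generic extension containing $e$. By Lemma~\ref{lem:ext}(b), $\bB$ forces $K(\mu)=\delta$. So (a) follows from \ref{R1}.

For (b), Lemma~\ref{lem:ext}(c) and the equality $K(\mu)=\delta$ show that $\bB$ forces some finite subset of $\mu$ to linearize $N$. By \ref{R1}, some $v\in[\mu]^{<\omega}$ does so with probability $>1-\eps/2$. Given $b$, use \ref{R2} to find $Z$ of size $<\kappa$ that includes $\bigcup_{\beta\in b}K(v\cup\{\beta\})$ with probability $>1-\eps/2$. When both events occur, $b\subseteq K(v\cup\{\alpha\})$ for every $\alpha\in N\setminus Z$.

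Finally, $\bE$ is $\mu$-closed and $\kappa<\mu$. So some $e'\le e$ in the generic filter decides $v$ and all the values $\|\beta\in K(v\cup\{\alpha\})\|$ for $\alpha,\beta\in N$. This $e'$ is as required.
\end{proof}

\noindent\textbf{The target.}
Let $\theta=\cf(\kappa)$. By Lemma~\ref{lem:ext}(d) and \ref{R2}, there is $A\subseteq\mu$ of size $\theta$ such that $\bB$ forces $|c^0(A)|\ge\kappa$. If $\kappa=\aleph_0$, we take $A=\omega$.

Let $M\prec H_\chi^U$ contain all the objects in $U$ fixed so far. If $\kappa=\aleph_0$, let $M$ be countable. If $\kappa$ is singular, let $M$ have size $2^\theta<\kappa$ and be closed under $\theta$-sequences. In both cases $A\subseteq M$. By Lemma~\ref{lem:ext}(e) and \ref{R1}, there is a finite $y\subseteq\mu$ such that the event
\[
\Omega=\|M\cap\mu\subseteq c^0(y\cup A)\|
\]
has probability $>9/10$. Note that $y$ need not belong to $M$. Applying \ref{R1} again, for every finite $v\subseteq M\cap\mu$ and every $\eps>0$ there is a finite $a\subseteq A$ with
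\begin{equation}\label{eq:absorb}
\PP\big(\Omega\text{ and }v\not\subseteq c^0(y\cup a)\big)<\eps .
\end{equation}
This inequality remains true when $a$ is enlarged.

We will construct conditions $e^0,e^1\in\bE$ with $\pi(e^0)=\pi(e^1)$, lists $\ell^0,\ell^1$, and a finite set $z\subseteq\delta$ containing $x_0$, with these two properties:
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $e^i$ forces that $K$ satisfies $\ell^i$, for $i=0,1$.
\item\label{II} If $g$ is $\bS_\delta$-generic and $c^g_{x^i}$ satisfies $\ell^i$ for $i=0,1$, then
\[
\PP\big(b\subseteq c^g(z\cup\{x^0,x^1\})\big)>1/2\quad\text{for every finite }b\subseteq A.
\]
\end{enumerate}

Let us see that this suffices. Take a generic $g$ containing the common projection of $e^0$ and $e^1$. For each $i$ separately, $g$ is induced by an $\bE$-generic filter containing $e^i$. So by \ref{I} and Claim~\ref{claim:reflect}(c) there is $x^i<\delta$ such that $c^g_{x^i}$ satisfies $\ell^i$. This is a fact about $U[g]$ alone. The events in \ref{II} form a downward directed family, so their meet has probability at least $1/2$. On that meet, $c^g(z\cup\{x^0,x^1\})$ includes $A\cup\{x_0\}$, and hence includes $c^0(A)$. This contradicts the $\kappa$-smallness of $c^g$.

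\medskip\noindent\textbf{Case 1: $\kappa=\aleph_0$.}
Put $\eps_k=2^{-k}/100$. We first arrange that the sets $v$ given by Claim~\ref{claim:moves}(a) do not depend on the choices we make later.

\begin{claim}\label{claim:tree}
Let $g$ be $\bS_\delta$-generic over $U$. In $U[g]$ there are a sequence $\langle v_k\mid k<\omega\rangle$ in $[\mu]^{<\omega}$, a nonempty tree $T\subseteq{}^{<\omega}\delta$, and conditions $e_\sigma\in\bE$ for $\sigma\in T$, such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item every node of $T$ has $\delta$ many immediate successors;
\item $\pi(e_\sigma)\in g$, and $e_\tau\le e_\sigma$ whenever $\tau$ extends $\sigma$;
\item if $\tau=\sigma^\frown\alpha\in T$ and $|\sigma|=k$, then $\pi(e_\tau)$ has length $>\alpha$ and
\[
e_\tau\Vdash\PP(\alpha\in K(v_k))>1-\eps_k .
\]
\end{enumerate}
\end{claim}
\begin{proof}
Use Claim~\ref{claim:moves}(a), \ref{T1}, and the fact that $\pi$ is a projection. By recursion we obtain $e_\tau$ and $v_\tau$ for all $\tau\in{}^{<\omega}\delta$, satisfying (b), and satisfying (c) with $v_\tau$ in place of $v_k$.

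For each sequence $\vec v$ in $[\mu]^{<\omega}$ of length $\omega$, consider the following game. In round $k$, Player~I plays $\gamma_k<\delta$, and Player~II plays $\alpha_k\in(\gamma_k,\delta)$. Player~II wins if $v_{\langle\alpha_0,\dots,\alpha_k\rangle}=v_k$ for all $k$. The game is closed, hence determined.

There are only $\mu$ sequences $\vec v$, and $\delta=\mu^+$. Suppose that Player~I had a winning strategy for each $\vec v$. Then we could choose every $\alpha_k$ above the moves of all these strategies. This run would defeat the strategy attached to $\vec v=\langle v_{\langle\alpha_0,\dots,\alpha_k\rangle}\mid k<\omega\rangle$.

So Player~II wins the game for some $\vec v$. Let $T$ consist of the sequences of moves of Player~II that agree with $\vec v$ so far and after which Player~II still has a winning strategy.
\end{proof}

Fix names in $M$ for these objects, and work below a condition in $\bS_\delta\cap M$ that decides $\langle v_k\mid k<\omega\rangle$. Say that $s\in\bS_\delta$ \emph{accepts} $\sigma$ if $s$ forces $\sigma\in T$, decides $e_\sigma$, and extends the projection of the decided value. Since $\bS_\delta$ adds no countable sequences, the following holds. If $s$ forces countably many nodes into $T$ and $\gamma<\delta$, then some extension of $s$ accepts, for each of these nodes $\sigma$, infinitely many nodes $\sigma^\frown\alpha$ with $\alpha>\gamma$.

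We recursively choose, in $M$, conditions $f_k\in\bE$, nodes $\sigma_k$ of length $k$, countably infinite sets $Q_k\subseteq\delta$, and finite sets $v'_k\subseteq\mu$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\pi(f_k)$ accepts $\sigma_k{}^\frown\alpha$ for all $\alpha\in Q_k$;
\item for each $m<\omega$, all but finitely many $\alpha\in Q_k$ satisfy
\[
f_k\Vdash\PP\big(m\subseteq K(v'_k\cup\{\alpha\})\big)>1-\eps_k .
\]
\end{enumerate}
Here $m$ stands for $\{0,\dots,m-1\}$. To start, let $\sigma_0=\emptyset$, choose a condition accepting $\langle\alpha\rangle$ for all $\alpha$ in some countably infinite set $Q_0$, and apply Claim~\ref{claim:moves}(b) to $\omega\cup Q_0$.

Given stage $k$, first work in $M$. Find $s\le\pi(f_k)$ and, for each $\alpha\in Q_k$, a countably infinite set $Q^\alpha$ of ordinals above the length of $\pi(f_k)$, such that $s$ accepts $\sigma_k{}^\frown\langle\alpha,\beta\rangle$ for all $\beta\in Q^\alpha$. Then apply Claim~\ref{claim:moves}(b) with $\eps_{k+1}$ to the countable set $\omega\cup\bigcup_{\alpha\in Q_k}Q^\alpha$. This gives $v'_{k+1}$ and $f_{k+1}\le f_k$, and we may arrange that $\pi(f_{k+1})\le s$. We also make the first coordinate of $f_{k+1}$ lie in the $k$-th dense open subset of $\bD_\delta$ belonging to $M$.

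Both $v_{k+1}$ and $v'_{k+1}$ are now known, although no element of $Q_k$ has been selected. By \eqref{eq:absorb}, choose $m_k\ge k$ such that
\begin{equation}\label{eq:mk}
\PP\big(\Omega\text{ and }v_{k+1}\cup v'_{k+1}\not\subseteq c^0(y\cup m_k)\big)<\eps_k .
\end{equation}
By (ii), choose $\alpha_k\in Q_k$ such that
\[
f_k\Vdash\PP\big(m_k\subseteq K(v'_k\cup\{\alpha_k\})\big)>1-\eps_k .
\]
Put $\sigma_{k+1}=\sigma_k{}^\frown\alpha_k$ and $Q_{k+1}=Q^{\alpha_k}$. These belong to $M$, because $Q_k\subseteq M$. Conditions (i) and (ii) hold at stage $k+1$.

Let $e_k\in M$ be the value of $e_{\sigma_{k+1}}$ decided by $\pi(f_k)$. The sequence $\langle e_k\mid k<\omega\rangle$ is decreasing, and $\pi(f_k)\le\pi(e_k)$. Both $\pi(e_{k+1})$ and $\pi(f_k)$ are initial segments of $\pi(f_{k+1})$. The former is longer, because its length exceeds $\alpha_{k+1}\in Q^{\alpha_k}$. So the projections of the two sequences are interleaved. By \ref{T4}, taking unions in the second coordinate of $\bE$, we get lower bounds $e^0$ of the $e_k$ and $e^1$ of the $f_k$ with the same projection. Set
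\begin{align*}
\ell^0&=\{(\{\alpha_k\},\,v_k,\,1-\eps_k)\mid k<\omega\},\\
\ell^1&=\{(m_k,\,v'_k\cup\{\alpha_k\},\,1-\eps_k)\mid k<\omega\},\\
z&=\{x_0\}\cup y\cup v_0\cup v'_0 .
\end{align*}
Property \ref{I} holds by construction.

For \ref{II}, let $g,x^0,x^1$ be as stated there, and write $C=c^g(z\cup\{x^0,x^1\})$. Outside an event of probability less than $\frac1{10}+3\sum_k\eps_k<\frac12$, the following three statements hold for every $k$:
\begin{gather*}
\alpha_k\in c^g(v_k\cup\{x^0\}),\qquad m_k\subseteq c^g(v'_k\cup\{\alpha_k,x^1\}),\\
v_{k+1}\cup v'_{k+1}\subseteq c^g(y\cup m_k\cup\{x_0\}).
\end{gather*}
The third comes from \eqref{eq:mk}. When they hold, $v_k\cup v'_k\subseteq C$ implies in turn that $\alpha_k\in C$, that $m_k\subseteq C$, and that $v_{k+1}\cup v'_{k+1}\subseteq C$. By induction, $A=\omega\subseteq C$. This proves \ref{II}.

\medskip\noindent\textbf{Case 2: $\kappa$ is singular.}
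Here a longer recursion and the pigeonhole principle replace the tree. Enumerate $[A]^{<\omega}$ as $\langle b^j\mid j<\theta\rangle$. We build decreasing sequences $\langle e^i_\xi\mid\xi<\theta^+\rangle$ in $\bE\cap M$, for $i=0,1$, such that
\[
\pi(e^1_{\xi+1})\le\pi(e^0_{\xi+1})\le\pi(e^1_\xi)\le\pi(e^0_\xi).
\]
Start with $e^0_0=e^1_0$. At a limit stage, the sequences built so far belong to $M$. As the scheme is strong, they have lower bounds in $M$ with the same projection.

At a successor step, choose $\bar e\le e^0_\xi$ in $M$ with $\pi(\bar e)\le\pi(e^1_\xi)$. We claim that there are $v_\xi\in[\mu]^{<\omega}$, a set $Q\in[\delta]^\kappa$, conditions $\bar e_\alpha\le\bar e$ for $\alpha\in Q$, and a common extension $s$ of their projections, such that
\[
\bar e_\alpha\Vdash\PP(\alpha\in K(v_\xi))>9/10\quad\text{for all }\alpha\in Q .
\]
To see this, take a generic $g\ni\pi(\bar e)$. For each $\alpha<\delta$, Claim~\ref{claim:moves}(a) gives a condition below $\bar e$ with projection in $g$, and an associated finite subset of $\mu$. Since $\delta=\mu^+$ in $U[g]$, the same subset is used for $\kappa$ many $\alpha$. By \ref{T1} the corresponding $\kappa$-sequence of conditions lies in $U$, and any sufficiently long $s\in g$ extends their projections.

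Choose such objects in $M$. Still in $M$, apply Claim~\ref{claim:moves}(b) to $Q\cup A$ with $\eps=1/10$. This gives $v'_\xi$ and $e^1_{\xi+1}\le e^1_\xi$, and we may arrange that $\pi(e^1_{\xi+1})\le s$. By \eqref{eq:absorb}, choose a finite $a_\xi\subseteq A$ with
\[
\PP\big(\Omega\text{ and }v_\xi\cup v'_\xi\not\subseteq c^0(y\cup a_\xi)\big)<1/10 .
\]
Let $j=\otp\{\eta<\xi\mid a_\eta=a_\xi\}$. Put $b_\xi=b^j$ if $j<\theta$, and $b_\xi=\emptyset$ otherwise. Since $|Q|=\kappa$ and $b_\xi\in M$, there is $\alpha_\xi\in Q\cap M$ such that
\[
e^1_{\xi+1}\Vdash\PP\big(b_\xi\subseteq K(v'_\xi\cup\{\alpha_\xi\})\big)>9/10 .
\]
Put $e^0_{\xi+1}=\bar e_{\alpha_\xi}$. This completes the recursion.

As $\theta^+<\mu$, the two sequences have lower bounds $e^0,e^1$ with the same projection. Some finite $a\subseteq A$ equals $a_\xi$ for $\theta^+$ many $\xi$. Set
\begin{align*}
\ell^0&=\{(\{\alpha_\xi\},\,v_\xi,\,9/10)\mid\xi<\theta^+\},\\
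\ell^1&=\{(b_\xi,\,v'_\xi\cup\{\alpha_\xi\},\,9/10)\mid\xi<\theta^+\},\\
z&=\{x_0\}\cup y\cup a .
\end{align*}
Again \ref{I} holds by construction.

For \ref{II}, let $b\subseteq A$ be finite. By the choice of the $b_\xi$, there is $\xi$ with $a_\xi=a$ and $b_\xi=b$. With probability $>6/10$ we have, simultaneously,
\[
v_\xi\cup v'_\xi\subseteq c^g(z),\qquad\alpha_\xi\in c^g(v_\xi\cup\{x^0\}),\qquad b\subseteq c^g(v'_\xi\cup\{\alpha_\xi,x^1\}).
\]
Together these give $b\subseteq c^g(z\cup\{x^0,x^1\})$. This proves \ref{II} and completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:MM}}\label{sec:main}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:main}}]
Let $\mu=\kappa^{+n}$, and let $\lambda>\mu$ be Mahlo. Force with $\Coll(\mu,{<}\lambda)*\dot\bS$, where $\bS$ comes from Lemma~\ref{lem:square}. The second step has size $\lambda$ and adds no $\mu$-sequences. So the iteration preserves cofinalities $\le\mu$ and $\ge\lambda$, makes $\lambda=\mu^+$, and preserves $\mathsf{GCH}$. It also forces $\square_{\mu,2}$. Every other infinite cardinal $\nu$ of the extension has the same successor as in $\mathbf L$, so a $\square_\nu$-sequence of $\mathbf L$ remains one. This gives (a), and (b) follows by \eqref{eq:notaro}.

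By $\mathsf{GCH}$, a singular $\kappa$ is a strong limit, so Theorem~\ref{thm:pres} applies. Hence there is no $(n+1,\kappa)$-extremal operator. By Lemma~\ref{lem:ext}(a), there is no $(m,\kappa)$-extremal operator for any $m>n$. This gives (c).

A probability algebra preserves cardinals, so it preserves (a) and (b). It preserves (c) by Theorem~\ref{thm:pres} again.
\end{proof}

A Mahlo cardinal remains Mahlo in $\mathbf L$. So Corollary~\ref{cor:singular} and the consistency statements of Corollary~\ref{cor:ladders} follow. For the lower bound in Corollary~\ref{cor:ladders}, suppose that $\mathsf B(n+1)$ fails. By \eqref{eq:notaro}, $\square_{\omega_k}$ fails for some $k$ with $1\le k\le n$. Then $\omega_{k+1}$ is Mahlo in $\mathbf L$, by a theorem of Jensen (see \cite{Dev84}).

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:MM}}]
Let $\lambda$ be Mahlo. Force with $\Coll(\omega_2,{<}\lambda)*\dot\bS$, where $\bS$ belongs to the trivial scheme at $\omega_2$. This forcing is closed under directed sets of size $\le\aleph_1$, so it preserves $\mathsf{MM}$ by Larson's theorem \cite{Lar00}. In the extension $\mathsf{MA}(\aleph_1)$ holds, and so $\mathsf B(2)$ holds by \cite{Weh10}. The statements $\mathsf B(0)$ and $\mathsf B(1)$ are theorems of $\mathsf{ZFC}$. Theorem~\ref{thm:pres}, with $\kappa=\aleph_0$ and $n=2$, together with Lemma~\ref{lem:ext}(a), refutes $\mathsf B(m)$ for all $m\ge3$.
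\end{proof}

\section{Proof of Theorem~\ref{thm:special}}\label{sec:special}

Given a map $\varrho:[\alpha]^2\to\omega_1$, a \emph{column over $\varrho$} is a function $f:\alpha\to\omega_1$ such that:
\begin{itemize}
\item $f(0)=0$, if $\alpha>0$;
\item for all $\beta<\beta'<\alpha$,
\[
f(\beta)\le\max\{\varrho(\beta,\beta'),f(\beta')\}\quad\text{and}\quad\varrho(\beta,\beta')\le\max\{f(\beta),f(\beta')\};
\]
\item for all $\xi<\omega_1$, the \emph{ball} $\{\beta<\alpha\mid f(\beta)\le\xi\}$ is countable and closed in $\alpha$.
\end{itemize}
Call $\varrho$ \emph{good} if each $\varrho(\cdot,\beta)$ is a column over $\varrho\res[\beta]^2$. By \cite[\S5]{Not25}, a good map on $[\omega_2]^2$ turns $\omega_2\times\omega_1$ into a special $(2,\aleph_1)$-ladder, under the order
\[
(\alpha,\xi)\trianglelefteq(\beta,\zeta)\iff\alpha\le\beta\ \text{ and }\ \max\{\xi,\varrho(\alpha,\beta)\}\le\zeta ,
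\]
with the convention $\varrho(\alpha,\alpha)=0$. Good maps are closed subadditive colourings, and these are closely related to indexed squares \cite{LHR23}. The forcing below is modelled on the one for indexed squares in \cite{CFM01}.

Theorem~\ref{thm:special} follows by forcing over $\mathbf L$ with $\Coll(\omega_1,{<}\lambda)*\dot\bS$, where $\lambda$ is Mahlo and $\bS$ comes from the next lemma. Indeed, Theorem~\ref{thm:pres} applies with $\kappa=\aleph_0$ and $n=1$.

\begin{lemma}
There is a threading scheme at $\omega_1$ such that $\bS$ adds a good map on $[\omega_2]^2$.
\end{lemma}
\begin{proof}
Let $\bS$ consist of the good maps on $[\gamma+1]^2$, for $\gamma<\omega_2$, each viewed as the sequence of its columns. Call $\gamma$ the \emph{top}. Let $\bD$ consist of the triples $(\varrho,f,\eta)$, where $\varrho\in\bS$, $f$ is a column over $\varrho$, and $\eta<\omega_1$. We call $\eta$ the \emph{promise}. Put $(\varrho',f',\eta')\le(\varrho,f,\eta)$ if $\varrho'\supseteq\varrho$, $f'\supseteq f$, $\eta'\ge\eta$, and all new values of $f'$ are at least $\eta$. Let $\pi$ be the first coordinate.

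The two inequalities in the definition of a column give the following. If $f$ and $f'$ are columns over compatible maps, both defined at $\gamma$, and $\zeta\ge f(\gamma),f'(\gamma)$, then
\begin{equation}\label{eq:agree}
\max\{f(\beta),\zeta\}=\max\{f'(\beta),\zeta\}\quad\text{for all }\beta\le\gamma .
\end{equation}

\smallskip\noindent\emph{The map $\pi$ is a projection.}
If $\varrho'\in\bS$ has top $\gamma'$, then $t=\varrho'(\cdot,\gamma')$, with $t(\gamma')=0$, is a column over $\varrho'$. So $\pi$ is onto. Placing this column on top also shows that every condition has a proper extension.

Suppose now that $\varrho'$ properly extends $\varrho$, that $\varrho$ has top $\gamma$, and that $(\varrho,f,\eta)\in\bD$. Let $\zeta=\max\{\eta,f(\gamma),t(\gamma)\}$. Extend $f$ to $f'$ by setting $f'(\beta)=\max\{t(\beta),\zeta\}$ for $\gamma<\beta\le\gamma'$. By \eqref{eq:agree}, $\max\{f',\zeta\}=\max\{t,\zeta\}$ everywhere. So the required inequalities for $\beta'>\gamma$ follow from those for $t$. The balls of $f'$ of radius $<\zeta$ are balls of $f$, and the others are balls of $t$. Hence $f'$ is a column, and $(\varrho',f',\eta)\le(\varrho,f,\eta)$.

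\smallskip\noindent\emph{The poset $\bD$ is $\omega_1$-closed.}
Let $\langle(\varrho_k,f_k,\eta_k)\mid k<\omega\rangle$ be decreasing. If the tops stabilize, take the supremum of the promises. Otherwise let $\alpha$ be the supremum of the tops. Then $f=\bigcup_kf_k$ is a column over $\bigcup_k\varrho_k$. Let $\xi$ be the least radius at which the ball of $f$ is unbounded in $\alpha$. It exists because $\cf(\alpha)=\omega$, and $\xi\ge\eta_k$ for all $k$. Define $\varrho(\cdot,\alpha)=f$, and extend $f$ by $f(\alpha)=\xi$. With promise $\xi$, this is a lower bound. So \ref{T2} holds.

\smallskip\noindent\emph{Properties \ref{T1} and \ref{T3}.}
Consider a generic filter on $\bD$, or a decreasing $\omega_1$-sequence in $\bD$ with increasing tops and with promises cofinal in $\omega_1$. Each ball of the union of the columns is already a ball of one of them. So the union is a column, and placing it on top extends all the projections. As in Lemma~\ref{lem:square}, this gives \ref{T1} and \ref{T3}. The union of an $\bS$-generic filter is then a good map on $[\omega_2]^2$.

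\smallskip\noindent\emph{Property \ref{T4}.}
Let $M$ and the two sequences be as in \ref{T4}, and put $\xi=M\cap\omega_1$. By genericity, the tops $\gamma_k$ of the second sequence have a supremum $\alpha$ that is not attained, and its promises have supremum $\xi$. By interleaving, the tops of the first sequence also have supremum $\alpha$.

Let $f^0,f^1:\alpha\to\omega_1$ be the unions of the columns of the two sequences. The values $f^0(\gamma_k)$ and $f^1(\gamma_k)$ lie in $M$, so they are below $\xi$. By \eqref{eq:agree},
\[
\max\{f^0,\xi\}=\max\{f^1,\xi\}\quad\text{on }\alpha .
\]
Let $d^0$ be the lower bound of the first sequence constructed above, so that its projection $\varrho$ satisfies $\varrho(\cdot,\alpha)=f^0$. Extend $f^1$ by $f^1(\alpha)=\xi$. The displayed equality gives the two column inequalities for $\beta'=\alpha$. The balls of $f^1$ of radius $<\xi$ are bounded in $\alpha$, by the promises, and all other balls contain $\alpha$. So $f^1$ is a column over $\varrho$. Therefore $d^1=(\varrho,f^1,\xi)$ is a lower bound of the second sequence, and $\pi(d^1)=\pi(d^0)$.
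\end{proof}

\section{Open questions}

In all our models, $\mathsf A(\aleph_0,n)$ and $\mathsf B(n)$ have the same truth value.

\begin{question}
Does $\mathsf A(\aleph_0,n)$ imply $\mathsf B(n)$?
\end{question}

The proof of Theorem~\ref{thm:pres} uses extremality at several points, through Lemma~\ref{lem:ext}. It leaves open whether Ditor's bound can be missed by a small amount.

\begin{question}
Is it consistent that there is a $4$-ladder of cardinality $\aleph_2$ but no $3$-ladder of cardinality $\aleph_2$?
\end{question}

Finally, for $\kappa=\aleph_0$ and $n=1$ the random extensions in Theorem~\ref{thm:main} satisfy $\mathfrak d=\aleph_1$. On the other hand, $\mathsf B(2)$ holds under $\mathsf{MA}(\aleph_1)$ and after adding many Cohen reals.

\begin{question}
Does $\mathfrak d>\aleph_1$, or $\operatorname{cov}(\mathcal M)>\aleph_1$, imply that there is a $3$-ladder of cardinality $\aleph_2$?
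\end{question}

\begin{thebibliography}{CFM01}

\bibitem[Cum10]{Cum10} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem[CFM01]{CFM01} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. \textbf{1} (2001), 35--98.

\bibitem[Dev84]{Dev84} K. J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem[Dit84]{Dit84} S. Z. Ditor, \emph{Cardinality questions concerning semilattices of finite breadth}, Discrete Math. \textbf{48} (1984), 47--59.

\bibitem[Jec03]{Jec03} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[Kur51]{Kur51} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem[LHR23]{LHR23} C. Lambie-Hanson and A. Rinot, \emph{Knaster and friends III: subadditive colorings}, J. Symb. Log. \textbf{88} (2023), 1230--1280.

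\bibitem[Lar00]{Lar00} P. Larson, \emph{Separating stationary reflection principles}, J. Symb. Log. \textbf{65} (2000), 247--258.

\bibitem[Not25]{Not25} L. Notaro, \emph{Ladders and squares}, arXiv:2505.00414.

\bibitem[Not26a]{Not26a} L. Notaro, \emph{On maximal ladders}, arXiv:2604.06031.

\bibitem[Not26b]{Not26b} L. Notaro, \emph{A solution to Ditor's problem}, arXiv:2606.28844.

\bibitem[RS87]{RS87} M. Rubin and S. Shelah, \emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Ann. Pure Appl. Logic \textbf{33} (1987), 43--81.

\bibitem[Sch95]{Sch95} E. Schimmerling, \emph{Combinatorial principles in the core model for one Woodin cardinal}, Ann. Pure Appl. Logic \textbf{74} (1995), 153--201.

\bibitem[Weh10]{Weh10} F. Wehrung, \emph{Large semilattices of breadth three}, Fund. Math. \textbf{208} (2010), 1--21.

\end{thebibliography}

\end{document}
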